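# The cost of not knowing the post-change distribution: exact second-order delay in quickest change detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax extra delay caused by not knowing the post-change distribution. For every infinite class satisfying a separation condition and a second-moment condition, either no rule is uniformly first-order optimal, or the extra delay is asymptotically equal to a minimax coding redundancy. For Hölder densities this gives the optimal order of the second-order term. For Sobolev densities we also find its exact constant. One rule attains these bounds for all smoothness levels at once.

## 1. Problem and results

Independent observations $X_1,X_2,\dots$ in a measurable space have a known law $P_0$ before an unknown time $\nu$, and an unknown law $P\ll P_0$ from time $\nu$ on. Write $X^n=(X_1,\dots,X_n)$, $Z=\log(dP/dP_0)$ and $I(P)=D(P\|P_0)$. Lorden's delay of a stopping time $\tau\ge1$ is
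$$W_P(\tau)=\sup_{\nu\ge1}\operatorname{ess\,sup}\mathbb E^P_\nu[(\tau-\nu+1)^+\mid X^{\nu-1}].$$
The false alarm constraint is $\mathbb E_\infty\tau\ge e^b$, where $\mathbb E_\infty$ refers to no change. Thus $b=|\log\alpha|$ for false alarm rate $\alpha$.

When $P$ is known and $E_PZ^2<\infty$, the optimal value of $I(P)W_P$ is $b+O(1)$. The cost of knowing only that $P\in\mathcal F$ is therefore
$$\mathcal E(b,\mathcal F)=\inf_{\tau:\ \mathbb E_\infty\tau\ge e^b}\ \sup_{P\in\mathcal F}\ \big[I(P)W_P(\tau)-b\big].$$

### Previous results

Suppose a density estimator $\hat p_w$ based on $w$ samples satisfies
$$E_P D(P\|\hat p_w)\le C_1w^{-\beta}\quad\text{for all large }w. \tag{1}$$
For $s$-smooth densities in dimension $d$ that are bounded away from zero, one can take $\beta=2s/(2s+d)$.

- Liang and Veeravalli [1] assume (1) and a second-moment condition on the estimator. They obtain $I(P)W_P\le b+O(b^{1/(1+\beta)})$.
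- Halme, Poor and Koivunen [2] assume (1) and a uniform overshoot condition. They improve the remainder to $O(b^{1-\beta})$ for $\beta<1$, and to $O(\log^2b)$ for $\beta=1$.
- Ramdas [3] characterizes pointwise first-order optimality. In particular, it requires no smoothness.
- Siegmund and Yakir [4] obtain matching higher-order upper and lower bounds for finite-dimensional exponential families, under Pollak's criterion.

To my knowledge, no matching second-order lower bound or exact second-order constant was known for a nonparametric class.

### New results

We consider nonempty classes $\mathcal F$ for which there are $\delta>0$ and $V<\infty$ with
$$I(P)\ge\delta,\qquad E_PZ^2\le V\qquad(P\in\mathcal F). \tag{A}$$
A *code of length $n$* is a probability law $Q$ for $n$ observations. The minimax redundancy of a class $\mathcal G$ is $R_n(\mathcal G)=\inf_Q\sup_{P\in\mathcal G}D(P^n\|Q)$, with $R_n(\emptyset)=0$. Define
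$$\Psi(b,\mathcal F)=\max_{n\ge1}R_n\big(\{P\in\mathcal F:\ nI(P)\le b\}\big).$$

**Theorem 1.** Assume (A).

(i) If $R_n(\mathcal F)/n\not\to0$, then $\liminf_{b\to\infty}\mathcal E(b,\mathcal F)/b>0$.

(ii) If $R_n(\mathcal F)/n\to0$, then for every $\epsilon>0$ there is $C$ such that, for all large $b$,
$$(1-\epsilon)\Psi(b,\mathcal F)-C\le\mathcal E(b,\mathcal F)\le(1+\epsilon)\Psi(b,\mathcal F)+C.$$
If $\mathcal F$ is also infinite, then $\mathcal E(b,\mathcal F)/\Psi(b,\mathcal F)\to1$.

The next result treats the setting of [1, 2]. It needs no condition on the estimator other than (1).

**Theorem 2.** From any estimator whose values are probability densities, one can construct rules $\tau_b$ with $\mathbb E_\infty\tau_b\ge e^b$ and the following property. If $P\ne P_0$, $E_PZ^2<\infty$ and (1) holds, then
$$I(P)W_P(\tau_b)\le b+(C_1+o(1))\begin{cases}(b/I(P))^{1-\beta}/(1-\beta),&0<\beta<1,\\ \log b,&\beta=1.\end{cases}$$

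Now let the sample space be $[0,1]^d$, and let $P_0$ have a density bounded away from $0$ and $\infty$. For $0<c<1$ and $s,L,\delta>0$, define the classes of probability densities
$$\mathcal H=\{p:\ p\ge c,\ \|p\|_{C^s}\le L,\ I(p)\ge\delta\},\qquad
\mathcal S=\{p:\ p\ge c,\ \|p\|_s^2\le L,\ I(p)\ge\delta\}.$$
Here $\|\cdot\|_{C^s}$ is the usual Hölder norm, using derivatives of order at most $\lceil s\rceil-1$ and the $\ell^\infty$ distance on the cube. The periodic Sobolev seminorm is $\|f\|_s^2=\sum_{k\in\mathbb Z^d}|2\pi k|^{2s}|\hat f_k|^2$. With $\omega_d$ the volume of the Euclidean unit ball, put
$$r=\frac d{2s+d},\quad a=\frac d{2s},\quad \mathcal A(p)=\frac{\omega_d}{(2\pi)^d}\int p^{-a},\quad \phi(p,B)=\frac{\mathcal A(p)^{1-r}\,((1+a)B)^r}{2a}.$$

**Theorem 3.**

(a) If some member of $\mathcal H$ satisfies its three constraints strictly, then $\mathcal E(b,\mathcal H)\asymp b^r$.

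(b) If $s>d/2$ and some $p\in\mathcal S$ has $\|p\|_s^2<L$, then
$$\mathcal E(b,\mathcal S)=(K^*+o(1))\,b^r,\qquad K^*=\sup_{p\in\mathcal S}\phi\Big(p,\frac{L-\|p\|_s^2}{I(p)}\Big)\in(0,\infty).$$

(c) One detection statistic, depending only on $P_0$ and thresholded at $e^b$, attains the order in (a) and the constant in (b) simultaneously for all $s,L,c,\delta$.

For example, when $d=s=1$ the remainder is $O(b^{3/5})$ in [1] and $O(b^{1/3})$ in [2]. Theorem 3 shows that the minimax remainder over $\mathcal S$ is
$$(1+o(1))\,b^{1/3}\ \sup_{p\in\mathcal S}\Big(\frac{3(L-\int p'^2)}{2\pi^2I(p)}\Big)^{1/3}\Big(\int p^{-1/2}\Big)^{2/3}.$$
For known $s$, the exponent in the upper bound of (a) is that of [2]. The lower bounds, the constant and the adaptivity are new. I make no claim of computational efficiency for the rules.

## 2. Standard facts

Write $\mathrm{MI}$ for mutual information. Replacing a code by its normalized $P_0^n$-absolutely continuous part does not increase any $D(P^n\|Q)$. We therefore take $Q\ll P_0^n$ throughout.

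**(F1)** By the redundancy–capacity theorem [8], $R_n(\mathcal G)=\sup\mathrm{MI}(\theta;X^n)$. The supremum is over finitely supported priors for $\theta\in\mathcal G$, and the $X_i$ are i.i.d. with law $\theta$. The bound $R_n\ge\mathrm{MI}$ holds for arbitrary priors.

**(F2)** $R_n$ is nondecreasing and $R_n/n$ is nonincreasing. Indeed, the increments $\mathrm{MI}(\theta;X_{n+1}\mid X^n)=\mathrm{MI}(\theta;X_1)-\mathrm{MI}(X^n;X_{n+1})$ are nonnegative and nonincreasing. Since (A) gives $\delta\le I(P)\le\sqrt V$,
$$R_{\lfloor b/\sqrt V\rfloor}(\mathcal F)\le\Psi(b,\mathcal F)\le R_{\lfloor b/\delta\rfloor}(\mathcal F). \tag{2}$$

**(F3)** If $Ee^{-\xi}\le1$, then $E\xi^+\le E\xi+1$, because $\xi^-\le e^{-\xi}$.

**(F4)** A random walk with drift $-\mu<0$ and step variance at most $V$ has expected supremum at most $V/(2\mu)$ [7]. A random walk with drift $\mu>0$ and step second moment at most $V$ has expected overshoot at most $V/\mu$ over any positive level [6].

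**(F5)** Let $T$ be a stopping time with $\mathbb P_\infty(T<\infty)\le e^{-b}$. Start a copy of $T$ at every time, and let $\tau$ be the first time any copy stops. Then $\mathbb E_\infty\tau\ge e^b$ and $W_P(\tau)\le E_PT$ [5, Theorem 2].

## 3. From codes to detectors

We use Lorden's restart construction with a mixture of codes. See [9] for earlier uses of universal codes in CuSum.

Take countably many codes $Q_i$ of lengths $m_i$, with positive weights satisfying $\sum_i\lambda_i\le1$. Extend each code to infinite sequences by repeating it on independent blocks. Let $M^{(i)}_k$ be the density of its first $k$ coordinates with respect to $P_0^k$. Set
$$M_k=\sum_i\lambda_iM_k^{(i)},\qquad \tau_b=\inf\Big\{n:\max_{j\le n}M_{n-j+1}(X_j,\dots,X_n)\ge e^b\Big\}. \tag{3}$$
Under $P_0$, $M$ is a nonnegative martingale with $M_0\le1$. Ville's inequality and (F5) give $\mathbb E_\infty\tau_b\ge e^b$.

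**Proposition 4.** Given $\epsilon,\delta,V>0$, there are $\kappa>0$ and $C$ with the following property. Suppose that $b\ge C$, that $P$ satisfies (A), and that for some $i$
$$m_iI(P)\ge(1+\epsilon)b,\qquad \Gamma:=D(P^{m_i}\|Q_i)+\log(1/\lambda_i)\le\kappa b.$$
Then $I(P)W_P(\tau_b)\le b+(1+\epsilon)\Gamma+C$.

*Proof.* Choose $\eta\in(0,1)$ with $(1+\eta)^2/(1-\eta)^3\le1+\epsilon$, and let $\kappa=\eta^2(1-\eta)/2$. Write $I=I(P)$, $m=m_i$, $R=D(P^m\|Q_i)$ and $h=b+\log(1/\lambda_i)$. Then $h\le(1+\eta)b$, so
$$(1-\eta)Im\ge(1+\eta)h. \tag{4}$$
Let the data be i.i.d. with law $P$, and put $T=n_0\wedge\inf\{k:\log M_k^{(i)}\ge h\}$. By (F5), it suffices to bound $ET$ uniformly in $n_0$.

*Step 1: the largest coding loss in a block.* Let $S_k=\sum_{j\le k}Z(X_j)$ and $\xi_k=S_k-\log M_k^{(i)}$. Then $e^{-\xi_k}$ is a supermartingale starting at $1$, and $E\xi_m=R$.

Put $\xi^*=\max_{0\le k\le m}\xi_k$ and $u=\log(1/\eta)$. Stop at the first $k$ with $\xi_k>x$. Optional stopping and Markov's inequality give
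$$\Pr(\xi^*>x,\ \xi_m\le x-u)\le\eta\Pr(\xi^*>x).$$
Hence $(1-\eta)\Pr(\xi^*>x)\le\Pr(\xi_m+u>x)$. Integrating over $x>0$ and using (F3),
$$G:=E\xi^*\le(R+1+u)/(1-\eta).$$

Each block of $m$ observations gives an independent copy of $\xi^*$. Let $\Xi$ be the sum of the first $N=\lceil T/m\rceil$ copies. Wald's identity and $\log M^{(i)}_{T-1}<h$ give
$$E\Xi=G\,EN,\qquad S_{T-1}\le h+\Xi. \tag{5}$$

*Step 2: the number of blocks.* Let
$$\Delta_j=\sup_{k\ge0}\big[(1-\eta)Ik-(S_{j+k}-S_j)\big].$$
By (F4), $E\Delta_0\le C_0:=V/(2\eta\delta)$. By (5), $(1-\eta)I(T-1)\le h+\Xi+\Delta_0$. Since $T-1\ge(N-1)m$, (4) yields
$$(N-1)\eta h\le\Xi+\Delta_0$$
when $N\ge2$. This inequality is trivial when $N=1$. For large $b$, both $G$ and $C_0$ are at most $\eta^2h$. Taking expectations gives $EN\le(1+\eta)/(1-\eta)$.

*Step 3: comparison with the true likelihood ratio.* Let $\sigma=\inf\{k:S_k>h\}$. Wald's identity and (F4) give $I\,E\sigma\le h+V/\delta$. On $\{T>\sigma\}$, (5) gives
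$$h+\Xi\ge S_{T-1}\ge h+(1-\eta)I(T-1-\sigma)-\Delta_\sigma.$$
So in all cases $IT\le I\sigma+I+(\Xi+\Delta_\sigma)/(1-\eta)$. By the strong Markov property, $E\Delta_\sigma\le C_0$. Therefore
$$I\,ET\le h+\frac{1+\eta}{(1-\eta)^3}R+C\le b+(1+\epsilon)\Gamma+C.\qquad\blacksquare$$

**Proof of the upper bound in Theorem 1(ii).** Let $t_j=\delta(1+\epsilon)^j$, and fix $J$ with $t_J>\sqrt V$. For $0\le j<J$, put
$$\mathcal F_j=\{P\in\mathcal F:t_j\le I(P)<t_{j+1}\},\quad n_j=\lfloor b/t_{j+1}\rfloor,\quad m_j=\lceil(1+\epsilon)b/t_j\rceil.$$
For large $b$, (F2) gives
$$R_{m_j}(\mathcal F_j)\le\frac{m_j}{n_j}R_{n_j}(\mathcal F_j)\le(1+\epsilon)^3\Psi.$$
This is $o(b)$ by (2). For each $j$, choose a code within $1$ of this redundancy and give it weight $1/J$. Proposition 4 gives $\mathcal E\le(1+\epsilon)^4\Psi+C$, and $\epsilon$ is arbitrary. ∎

**Proof of Theorem 2.** For integers $j,w_0\ge1$, define a code of length $m_j=\lceil e^{\sqrt j}\rceil$ and weight $(2jw_0)^{-2}$. It predicts observation $w+1$ by $P_0$ if $w<w_0$, and by $\hat p_w$ otherwise.

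Fix $w_0$ so that (1) holds for $w\ge w_0$. Take the least $j$ with $m_jI(P)\ge(1+\epsilon)b$. Then $m_j\sim(1+\epsilon)b/I(P)$, and the chain rule gives
$$\Gamma\le C_1\sum_{1\le w<m_j}w^{-\beta}+O(\log\log b).$$
Apply Proposition 4 and let $\epsilon\downarrow0$. ∎

## 4. The lower bound

Fix $\tau$ with $\gamma:=\mathbb E_\infty\tau\ge e^b$ and finite delays on $\mathcal F$. We may assume $\gamma<\infty$. Otherwise, truncation at a large constant preserves the constraint and does not increase any delay.

We randomize the change time with the weights used for Shiryaev's stationary delay (see [10]). Draw $\theta$ from a finitely supported prior on $\mathcal F$. Independently, draw $(\nu,X^{\nu-1})$ from
$$\Pr(\nu=j,\ X^{j-1}\in\cdot)=\gamma^{-1}\mathbb P_\infty(\tau\ge j,\ X^{j-1}\in\cdot). \tag{6}$$
Then draw $Y_i=X_{\nu+i-1}$, $i\ge1$, i.i.d. from $\theta$. Put
$$T=\tau-\nu+1\ge1,\qquad \mathcal O=(\nu,X^\tau),\qquad S_k=\sum_{i\le k}\log\frac{d\theta}{dP_0}(Y_i).$$
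The mean $E[T\mid\theta=P]$ is a weighted average of the numbers $\mathbb E_j^P[\tau-j+1\mid\tau\ge j]$. It is therefore at most $W_P(\tau)$.

**Lemma 5.** If $g(j\mid x^n)>0$ and $\sum_{j\le n}g(j\mid x^n)\le1$ for every string $x^n$, then
$$\sup_{P\in\mathcal F}I(P)W_P(\tau)\ge b+\mathrm{MI}(\theta;\mathcal O)-E\log\frac1{g(\nu\mid X^\tau)}.$$

*Proof.* Define a subprobability law for $\mathcal O$ by drawing $X^\tau$ under $\mathbb P_\infty$ and then drawing $\nu$ from $g(\cdot\mid X^\tau)$. By (6), the conditional law of $\mathcal O$ given $\theta$ has density $e^{S_T}/(\gamma\,g(\nu\mid X^\tau))$ with respect to it.

Mutual information is at most the average divergence from any fixed subprobability law. Thus
$$\mathrm{MI}(\theta;\mathcal O)\le ES_T-\log\gamma+E\log(1/g).$$
Finally, $ES_T=E[I(\theta)T]$ by Wald's identity. ∎

The next two lemmas bound the two correction terms.

**Lemma 6.** Let $0<\eta<1$. If $mI(P)\le(1-\eta)b$ on the support of the prior, then
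$$\mathrm{MI}(\theta;\mathcal O)\ge\mathrm{MI}(\theta;Y^m)-\frac{4V+3}{\delta\eta^2}.$$

*Proof.* Given $(\theta,\mathcal O)$, the $(m-T)^+$ observations $Y_{T+1},\dots,Y_m$ are i.i.d. with law $\theta$. Apply the chain rule and compare their law with a product of copies of $P_0$. This gives
$$\mathrm{MI}(\theta;Y^m)\le\mathrm{MI}(\theta;\mathcal O)+E[I(\theta)(m-T)^+]\le\mathrm{MI}(\theta;\mathcal O)+b\Pr(T\le m).$$
If the $Y_i$ had law $P_0$, the probability of $\{T=k\}$ would be $\gamma^{-1}\sum_j\mathbb P_\infty(\tau=j+k-1)\le e^{-b}$. A change of measure and Chebyshev's inequality therefore give
$$\Pr(T\le m)\le\Pr\big(S_m>(1-\eta/2)b\big)+e^{(1-\eta/2)b}me^{-b}\le\frac{4mV}{\eta^2b^2}+me^{-\eta b/2}.$$
Now use $m\le b/\delta$ and $b^2e^{-\eta b/2}\le3/\eta^2$. ∎

**Lemma 7.** If $R_n(\mathcal F)=o(n)$, then $g$ can be chosen so that $E\log(1/g(\nu\mid X^\tau))\le C$. The constant $C$ does not depend on $\tau$, $b$ or the prior.

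*Proof.* We first find a single test of $P_0$ against all of $\mathcal F$. Take a code of length $k$ with redundancy at most $R_k(\mathcal F)+1$. Let $A$ be the set where its density with respect to $P_0^k$ is at least $4$. Then $P_0^k(A)\le1/4$.

For $P\in\mathcal F$, split $A^c$ according to whether the true log-likelihood ratio is below $k\delta/2$. For large $k$, Chebyshev's inequality, Markov's inequality and (F3) give
$$P^k(A^c)\le\frac{4V}{k\delta^2}+\frac{R_k(\mathcal F)+2}{k\delta/2-\log4}.$$
Fix $k$ so that this is at most $1/4$.

For a string $x^t$, let $f(x^t)$ be the sum of $2\cdot1_A-1$ over its $t-k+1$ windows of length $k$. Changing one coordinate changes $f$ by at most $2k$. The mean of $f$ is at least $(t-k+1)/2$ under $P^t$, and at most $-(t-k+1)/2$ under $P_0^t$. For $t\ge6k$, McDiarmid's inequality gives
$$P^t(f\le k)\le e^{-t/(32k^2)},\qquad P_0^t(f\ge-k)\le e^{-t/(32k^2)}. \tag{7}$$

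Let $U_i=1$ if $i\ge k$ and $(X_{i-k+1},\dots,X_i)\in A$, and let $U_i=-1$ otherwise. Let $\hat\nu$ be the first maximizer of $\sum_{i=j}^\tau U_i$ over $1\le j\le\tau$. Note that $\nu$ is among the candidates. Fix $t\ge6k$.

If $\hat\nu=\nu+t$, then $\sum_{i=\nu}^{\nu+t-1}U_i\le0$, so $f(Y^t)\le k$. The probability of this event is bounded by (7).

If $\hat\nu=\nu-t$, then $\nu>t$ and $f(X_{\nu-t},\dots,X_{\nu-1})\ge-k$. The event $\{\tau\ge j\}$ is contained in $\{\tau\ge j-t\}$, which is independent of $X_{j-t},\dots,X_{j-1}$ under $\mathbb P_\infty$. By (6) and (7),
$$\Pr(\hat\nu=\nu-t)\le\gamma^{-1}\sum_{j>t}\mathbb P_\infty(\tau\ge j-t)\,e^{-t/(32k^2)}=e^{-t/(32k^2)}.$$

Hence $E|\hat\nu-\nu|$ is bounded in terms of $k$ alone. Take $g(j\mid X^\tau)=2^{-|j-\hat\nu|}/3$. ∎

**Completion of the proof of Theorem 1.** Let $n$ attain the maximum defining $\Psi$, and let $\mathcal G=\{P\in\mathcal F:nI(P)\le b\}$. By (F2) we may take $n\ge\lfloor b/\sqrt V\rfloor$. Fix $\eta\in(0,1/4]$. For large $b$, the integer $m=\lfloor(1-\eta)n\rfloor$ is at least $(1-2\eta)n$. Thus $R_m(\mathcal G)\ge(1-2\eta)\Psi$.

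In case (ii), combine Lemmas 5–7 and take the supremum over priors on $\mathcal G$. By (F1), $\mathcal E\ge(1-2\eta)\Psi-C$.

A uniform prior on $k$ distinct laws has $\mathrm{MI}(\theta;X^n)\to\log k$. So if $\mathcal F$ is infinite, (2) gives $\Psi\to\infty$, and hence $\mathcal E/\Psi\to1$.

In case (i), (F2) and (2) give $\Psi\ge c_0b$ for some $c_0>0$ and all large $b$. Suppose $\sup_PI(P)W_P(\tau)\le2b$, so that $ET\le2b/\delta$. Use $g(j\mid x^n)=1/[(n-j+1)(n-j+2)]$. Jensen's inequality gives $E\log(1/g)\le2\log(1+2b/\delta)$. Lemmas 5 and 6 with $\eta=1/4$ now show that
$$\mathcal E\ge\min\{b,\ c_0b/2-O(\log b)\}.\qquad\blacksquare$$

The lower bound used only the conditional delays $\mathbb E_j^P[\tau-j+1\mid\tau\ge j]$. All three theorems therefore also hold for Pollak's criterion, which is the supremum of these delays over $j$.

## 5. Smooth densities

### 5.1 Adaptation

Call a family of classes a *chain* if it is totally ordered by inclusion.

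**Lemma 8.** Given countably many chains, there is one weighted list of codes with the following property. For every member $\mathcal G$ of a chain with $R_1(\mathcal G)<\infty$, and every $m\ge2$, some code of length $m$ in the list satisfies
$$\sup_{P\in\mathcal G}D(P^m\|Q_i)+\log(1/\lambda_i)\le R_m(\mathcal G)+O_{\mathcal G}(\log m).$$

*Proof.* For integers $l,m,K\ge1$, take the union of all members of the $l$-th chain that have $R_m\le K$. Every finite subset of this union lies in one such member. By (F1), the union also has $R_m\le K$. Choose a code for it with redundancy at most $K+1$, and give it weight $(4lmK)^{-2}$. For $\mathcal G$, use $K=\lfloor R_m(\mathcal G)\rfloor+1\le mR_1(\mathcal G)+1$. ∎

### 5.2 Exact local redundancy

Let $s>d/2$, $B>0$ and $0<\epsilon<1$. For a positive trigonometric polynomial $q$ with integral $1$, define
$$\mathcal B=\mathcal B(q,s,B,\epsilon)=\{\text{densities }p:\ |p/q-1|\le\epsilon,\ \|p-q\|_s^2\le B\}.$$
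The next proof combines Shannon's water-filling with linear shrinkage in the style of Pinsker [12].

**Lemma 9.**
$$\phi(q,B)\le\liminf_n n^{-r}R_n(\mathcal B)\le\limsup_n n^{-r}R_n(\mathcal B)\le\frac{1+\epsilon}{1-\epsilon}\,\phi(q,B).$$

*Proof.* *Coordinates.* On $\{h\in L^2(dx/q):\int h\,dx=0\}$, the form $\|h\|_s^2$ is closed and positive definite, and its domain embeds compactly. So there are a real orthonormal basis $(e_j)$ and numbers $0<\mu_1\le\mu_2\le\cdots$ with $\|\sum\theta_je_j\|_s^2=\sum\mu_j\theta_j^2$.

Without the constraint $\int h=0$, these would be the eigenvalues of the elliptic operator $q^{1/2}(-\Delta)^sq^{1/2}$ on the torus. Weyl's law [13] says that its counting function is asymptotic to $(2\pi)^{-d}\operatorname{vol}\{(x,\xi):q(x)|\xi|^{2s}<\mu\}$. One linear constraint changes the count by at most one. Hence
$$N(\mu):=\#\{j:\mu_j<\mu\}\sim\mathcal A(q)\mu^a.$$

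Define $\Lambda$ by $\sum_j(\Lambda-\mu_j)^+=nB$, and put $v_j=(\Lambda/\mu_j-1)^+/n$. Then $\sum\mu_jv_j=B$. Also $nB=\int_0^\Lambda N\sim\mathcal A(q)\Lambda^{1+a}/(1+a)$, so $\Lambda\asymp n^{1-r}$ and
$$F_n:=\frac12\sum_j\log(1+nv_j)=\frac12\int_0^\Lambda\frac{N(\mu)}\mu\,d\mu\sim\phi(q,B)n^r. \tag{8}$$
Since $a<1$, we have $\sum\mu_j^{-1}<\infty$. Therefore $\sum v_j\le(\Lambda/n)\sum\mu_j^{-1}\to0$.

Write $p\in\mathcal B$ as $q+\sum\theta_je_j$. Under $p$, the variable $e_j(X)/q(X)$ has mean $\theta_j$ and variance at most $1+\epsilon$. Thus
$$\hat\theta_{j,t}=\frac{v_j}{1+tv_j}\sum_{i\le t}\frac{e_j(X_i)}{q(X_i)}\quad\text{satisfies}\quad E_p(\hat\theta_{j,t}-\theta_j)^2\le(1+\epsilon)\frac{\theta_j^2+tv_j^2}{(1+tv_j)^2}. \tag{9}$$

*Upper bound.* Project $q+\sum\hat\theta_{j,t}e_j$ in $L^2(dx/q)$ onto the closed convex set of densities between $(1-\epsilon)q$ and $(1+\epsilon)q$. Call the result $\hat p_t$. Projection does not increase the distance to $p$, so Taylor's theorem gives
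$$D(p\|\hat p_t)\le\int\frac{(p-\hat p_t)^2}{2\min(p,\hat p_t)}\le\frac{\sum_j(\hat\theta_{j,t}-\theta_j)^2}{2(1-\epsilon)}.$$
Let $Q$ predict $X_{t+1}$ by $\hat p_t$, for $0\le t<n$. Sum (9) over $t$. For $x\in[t,t+1]$ we have $1+xv_j\le(1+tv_j)(1+v_j)$, and $\max_jv_j\to0$. Replacing the sum by the integral over $[0,n]$ therefore costs a factor $1+o(1)$, uniformly in $p$. This gives
$$D(p^n\|Q)\le\frac{1+\epsilon+o(1)}{1-\epsilon}\Big[F_n+\frac n2\sum_j\frac{\theta_j^2-v_j}{1+nv_j}\Big].$$
Now $(1+nv_j)^{-1}\le\mu_j/\Lambda$, with equality when $v_j>0$. So the last sum is at most $(\sum\mu_j\theta_j^2-B)/\Lambda\le0$. Together with (8), this proves the upper bound.

*Lower bound.* Redefine $\Lambda$, $v_j$ and $F_n$ with some $B'<B$ in place of $B$. Let $J=N(\Lambda)\asymp n^r$, which does not depend on $\epsilon$. For $j\le J$, draw independent centered Gaussians $\theta_j$ with variances $v_j$, and put $h=\sum_{j\le J}\theta_je_j$.

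The variable $\|h\|_s^2$ has mean $B'$ and variance $2\sum(\mu_jv_j)^2\le2B'\Lambda/n\to0$. Also $E\|h\|_2^2=O(\sum v_j)\to0$. Splitting the Fourier series at any frequency $M\ge1$ gives
$$\|h\|_\infty\le C\big(M^{d/2}\|h\|_2+M^{d/2-s}\|h\|_s\big).$$
Hence $\|h\|_\infty\to0$ in probability. It follows that the event
$$\Big\{q+h\in\mathcal B,\ \ \sum_{j\le J}\theta_j^2/v_j\ge(1-\epsilon)J\Big\}$$
has probability $\rho_n\to1$. Let $\pi$ be the density of $\theta$ conditioned on this event, and use it as the prior.

Put $u_j=v_j/(1+nv_j)$. Since $E_\pi\theta_j^2\le v_j/\rho_n$, (9) gives $E(\hat\theta_{j,n}-\theta_j)^2\le(1+\epsilon)u_j/\rho_n$. Let $\psi(\cdot\mid X^n)$ be the product Gaussian density with means $\hat\theta_{j,n}$ and variances $u_j$. The divergence of the posterior from $\psi$ is nonnegative, so
$$\begin{aligned}R_n(\mathcal B)\ge\mathrm{MI}(\theta;X^n)&\ge E\log\frac{\psi(\theta\mid X^n)}{\pi(\theta)}\\&\ge F_n+\log\rho_n+\frac{(1-\epsilon)J}2-\frac{(1+\epsilon)J}{2\rho_n}=F_n-(\epsilon+o(1))J.\end{aligned}$$
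Decreasing $\epsilon$ only shrinks $\mathcal B$. We may therefore let $\epsilon\downarrow0$ in the resulting bound on $\liminf n^{-r}R_n(\mathcal B)$, and then let $B'\uparrow B$. ∎

### 5.3 Proof of Theorem 3

Both classes satisfy (A), since their densities are uniformly bounded above and below. Apply Lemma 8 to the following chains, each indexed by $s$:

- the densities with $p\ge c$ and $\|p\|_{C^s}\le L$, for $s\in(\ell,\ell+1]$, with one chain for each integer $\ell\ge0$ and rational $c,L$;
- the classes $\mathcal B(q,s,B,\epsilon)$, for $s>d/2$, with one chain for each rational $B,\epsilon$ and each $q$ with rational coefficients.

Let $\tau_b$ be the resulting rule (3). We prove both upper bounds for this one rule, which also proves (c).

**Part (a).** The redundancy estimates here are classical [11].

A Hölder ball has a uniform $\rho$-net of log-cardinality $O(\rho^{-d/s})$ [14]. For a class in the first type of chain, choose the net inside the class. Since $D(p\|p')\le\|p-p'\|_\infty^2/c$, the uniform mixture over the net has redundancy $O(\rho^{-d/s}+n\rho^2)$. Optimizing $\rho$ gives $R_n=O(n^r)$. The class $\mathcal H$ is contained in such a class. Proposition 4 with $\epsilon=1$ and $m=\lceil2b/\delta\rceil$ gives the upper bound.

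For the lower bound, let $q\in\mathcal H$ satisfy the constraints strictly. Take $\varphi\in C_c^\infty((0,1)^d)$ with $\int\varphi=0$ and $\int\varphi^2=1$. Put $\varphi_j(x)=\varphi(kx-j)$ for $j\in\{0,\dots,k-1\}^d$. For a small fixed $\zeta>0$, all the densities
$$q+\zeta k^{-s}\sum_jz_j\varphi_j,\qquad z_j\in\{-1,1\},$$
belong to $\mathcal H$, for every $k$.

The statistic $n^{-1}\sum_i\varphi_j(X_i)-\int\varphi_jq$ has mean $z_j\zeta k^{-s-d}$ and variance at most $Lk^{-d}/n$. With $k=\lfloor(n\zeta^2/(4L))^{1/(2s+d)}\rfloor$, its sign equals $z_j$ with probability at least $3/4$. For independent uniform signs, Fano's inequality gives
$$R_n(\mathcal H)\ge\sum_j\mathrm{MI}(z_j;X^n)\gtrsim k^d\asymp n^r.$$
Theorem 1(ii) and (2) complete part (a).

**Part (b), upper bound.** The class $\mathcal S$ is compact in the uniform norm. Fix a rational $\epsilon\in(0,1/2)$ and a point $p_*\in\mathcal S$, and let $B_*=L-\|p_*\|_s^2$. If $p_k\in\mathcal S$ converges uniformly to $p_*$, it also converges weakly in the Sobolev space. Hence
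$$\limsup_k\|p_k-p_*\|_s^2=\limsup_k\|p_k\|_s^2-\|p_*\|_s^2\le B_*.$$

Choose a rational $B\in(B_*,B_*+\epsilon)$, and a trigonometric polynomial density $q$ with rational coefficients that is sufficiently close to $p_*$ in $\|\cdot\|_s$. Then $\mathcal A(q)\le(1+\epsilon)\mathcal A(p_*)$, and $p_*$ has a uniform-norm neighborhood $U$ in $\mathcal S$ with
$$U\subset\mathcal B(q,s,B,\epsilon),\qquad \inf_{U}I\ge I(p_*)/(1+\epsilon).$$
Apply Proposition 4 and Lemmas 8 and 9 with $m=\lceil(1+\epsilon)^2b/I(p_*)\rceil$:
$$\limsup_{b\to\infty}\ \sup_{p\in U}\frac{I(p)W_p(\tau_b)-b}{b^r}\le\frac{(1+\epsilon)^5}{1-\epsilon}\,\phi\Big(p_*,\frac{B_*+\epsilon}{I(p_*)}\Big)\le K^*+O(\epsilon^r).$$
Because $p_*\ge c$ and $I(p_*)\ge\delta$, the constant $K^*$ is finite and the error term is uniform in $p_*$. Finitely many such neighborhoods cover $\mathcal S$. Let $\epsilon\downarrow0$.

**Part (b), lower bound.** The upper bound and Theorem 1(i) imply $R_n(\mathcal S)=o(n)$. By Theorem 1(ii), it remains to show that $\liminf b^{-r}\Psi(b,\mathcal S)\ge K^*$.

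Let $q$ be a trigonometric polynomial density satisfying the three constraints strictly, and let $0<B<L-\|q\|_s^2$. For $p\in\mathcal B=\mathcal B(q,s,B,\epsilon)$,
$$\|p\|_s^2=\|q\|_s^2+2\int(p-q)(-\Delta)^sq+\|p-q\|_s^2\le\|q\|_s^2+B+O(\epsilon).$$
So $\mathcal B\subset\mathcal S$ for small $\epsilon$. Hence $\Psi(b,\mathcal S)\ge R_n(\mathcal B)$ with $n=\lfloor b/\sup_{\mathcal B}I\rfloor$. Apply Lemma 9, let $\epsilon\downarrow0$, and let $B\uparrow L-\|q\|_s^2$. This gives
$$\liminf_{b\to\infty}b^{-r}\Psi(b,\mathcal S)\ge\phi\Big(q,\frac{L-\|q\|_s^2}{I(q)}\Big). \tag{10}$$

Finally, every $p\in\mathcal S$ with $\|p\|_s^2<L$ is a $\|\cdot\|_s$-limit of such polynomials $q$. To see this, note that the open set $\{p>c\}$ is nonempty because $c<1$. Take a nonzero smooth function $f$ with integral $0$ and compact support in this set. For small $t>0$, both $p+tf$ and $p-tf$ are at least $c$. By strict convexity, one of them has $I>I(p)\ge\delta$. Mix that density with a small amount of the uniform density, so that it exceeds $c$ everywhere. Then truncate its Fourier series at a high frequency.

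The right side of (10) is continuous under this approximation, so (10) holds with $p$ in place of $q$. Densities with $\|p\|_s^2=L$ contribute zero to $K^*$. Taking the supremum over $p$ completes the proof. ∎

## References

1. Y. Liang and V. V. Veeravalli, Quickest change detection with post-change density estimation, arXiv:2311.15128.
2. T. Halme, H. V. Poor and V. Koivunen, Adaptive sequential change detection using mixtures of predictive distributions, arXiv:2606.05072.
3. A. Ramdas, A complete characterization of sequential testability and change detectability in i.i.d. models, arXiv:2609.05752.
4. D. Siegmund and B. Yakir, Minimax optimality of the Shiryayev–Roberts change-point detection rule, *J. Statist. Plann. Inference* 138 (2008), 2815–2825.
5. G. Lorden, Procedures for reacting to a change in distribution, *Ann. Math. Statist.* 42 (1971).
6. G. Lorden, On excess over the boundary, *Ann. Math. Statist.* 41 (1970).
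7. J. F. C. Kingman, Some inequalities for the queue GI/G/1, *Biometrika* 49 (1962).
8. J. H. B. Kemperman, On the Shannon capacity of an arbitrary channel, *Indag. Math.* (1974). See also B. Nakiboğlu, The Rényi capacity and center, *IEEE Trans. Inform. Theory* 65 (2019), Theorem 1.
9. V. Malik and R. K. Bansal, Sequential change detection through empirical distribution and universal codes, arXiv:2112.07549.
10. M. Pollak and A. G. Tartakovsky, Optimality properties of the Shiryaev–Roberts procedure, *Statist. Sinica* 19 (2009).
11. Y. Yang and A. Barron, Information-theoretic determination of minimax rates of convergence, *Ann. Statist.* 27 (1999).
12. M. S. Pinsker, Optimal filtering of square-integrable signals in Gaussian noise, *Probl. Inform. Transm.* 16 (1980).
13. L. Hörmander, The spectral function of an elliptic operator, *Acta Math.* 121 (1968).
14. A. van der Vaart and J. Wellner, *Weak Convergence and Empirical Processes*, Springer, 1996, Theorem 2.7.1 (due to Kolmogorov and Tikhomirov).
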